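# The exact number of Gaussian measurements needed for sparsity pattern recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with the exact constant and a strong converse, how many noisy Gaussian measurements are needed to recover the support of a $k$-sparse vector in $\mathbb R^p$ whose nonzero entries are unknown and have magnitude at least $a$. The result holds for every scaling of $k\le p/2$ and $a>0$, and it is sharp for the excess $n-k$. Least squares attains the threshold for $n$ in all regimes, and the threshold for $n-k$ when $k=o(p)$. For linear sparsity the excess involves a variational constant that is strictly smaller than the entropy of the support.

## 1. Introduction

We observe $X$ and $y=X\beta+z$, where $X\in\mathbb R^{n\times p}$ and $z\in\mathbb R^n$ have independent $N(0,1)$ entries. The vector $\beta$ lies in
$$\Theta(p,k,a)=\{\beta\in\mathbb R^p:\ S=\operatorname{supp}\beta\text{ has size }k,\ |\beta_i|\ge a\text{ for }i\in S\}.$$
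The minimax error is $R=\inf_{\hat S}\sup_{\beta\in\Theta}\mathbb P_\beta(\hat S\ne S)$, where decoders may be randomized. Throughout, logarithms are natural and
$$m=n-k,\qquad t=ka^2,\qquad L=\log\binom pk .$$

### Previous results

Wainwright [2] showed that $n\gtrsim k\log(p/k)+a^{-2}\log p$ suffices. Rahnama Rad [1] showed that least squares succeeds if $ma^2>4(1+t)^2/t$ and, for a sufficiently large constant $C$,
$$n>C\max\Big\{\frac{\log(p-k)}{\log(1+a^2)},\ \frac{k\log(p/k)}{\log(1+t)},\ k\Big\}.$$
Wang, Wainwright and Ramchandran [3] proved a necessary condition of the same order; see also [4]. Ndaoud and Tsybakov [5] attained Wainwright's order in polynomial time, and listed the exact phase transition for $a\gtrsim1$ as open. Order-optimal bounds for dependent designs appear in [6].

Sharp constants were known in more restricted settings:

- fixed $k$ with fixed nonzero values (Jin, Kim and Rao [7]);
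- certain scalings with $k=o(p)$ and a known discrete law for the nonzero values (Scarlett and Cevher [8]);
- approximate recovery of binary vectors of sublinear sparsity [9, 10];
- the class $\Theta$ with $k=O(\log p)$ and $n$ a power of $p$, where the threshold is $na^2=2\log p$ (Roy, Tewari and Zhu [11]);
- the sequence model, and regression with $n\gg k\log(p/k)$, where the expression $(\sqrt{2\log k}+\sqrt{2\log p})^2$ appears [12, 13, 5].

For approximate recovery with $k\asymp p$, Reeves and Gastpar [14] obtained bounds on $n/p$ of the form $k/p+C/\log(\mathrm{snr})$.

### New results

Write $H$ for entropy, $h$ for differential entropy and $h_2$ for binary entropy. Let $\xi\sim\mathrm{Bernoulli}(\rho)$, $Z\sim N(0,1)$ and $U$ be independent. Define
$$J(U)=H(\xi\mid \xi U+Z)-\rho\,[h(U+Z)-h(U)],\qquad c(\rho)=\sup_U J(U),$$
where $U$ ranges over variables with a bounded density and finite variance. Put
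$$M_1=\frac{2(\sqrt{\log k}+\sqrt{\log p})^2}{\log(1+a^2)},\qquad M_2=\frac{2L}{\log(1+t)},\qquad M_2^*=\frac{2p\,c(k/p)}{\log(1+t)},$$
and let $M=\max(M_1,M_2)$ and $M^*=\max(M_1,M_2^*)$.

In both theorems $p\to\infty$ and $\varepsilon\in(0,1)$ is fixed. The parameters $n$, $1\le k\le p/2$ and $a>0$ depend on $p$ arbitrarily.

**Theorem 1 (minimax threshold).** *If $n-k\ge(1+\varepsilon)M^*$, then $R\to0$. If $n-k\le(1-\varepsilon)M^*$, then $R\to1$.*

**Theorem 2 (least squares).** *If $n-k\ge(1+\varepsilon)M$, the least-squares decoder of [1] has error tending to $0$ uniformly on $\Theta$. Moreover $k+M\sim k+M^*$ always, and $M\sim M^*$ if $k=o(p)$.*

Theorem 2 removes the side condition of [1] and replaces its constant by the optimal one. To my knowledge, Theorem 1 is the first sharp threshold for $\Theta$ that holds for all sparsities and signal strengths. Two examples with $a$ fixed illustrate the gain.

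- If $k=p^{\vartheta+o(1)}$ with $0<\vartheta<1$, the threshold is $n\sim(2/\vartheta-1)k$. The lower bound of [3] is $\max(1,2/\vartheta-2)k$. The costs of unknown values and unknown locations add.
- If $k\sim\rho p$, the threshold is $n=k+(2c(\rho)+o(1))\,p/\log p$. Since $c(\rho)<h_2(\rho)$, counting supports gives the wrong constant.

Our decoders know $k$ and are not computationally efficient. The only non-textbook result we use is the replica formula of [15], stated in Section 5 and needed only for $k\asymp p$.

## 2. Preliminaries

"Whp" means with probability tending to one. Let $\Pi_F$ be the projection onto the span of the columns $X_F$, and put $\mathrm{RSS}(F)=\|\Pi_F^\perp y\|^2$. Least squares minimizes $\mathrm{RSS}(F)$ over $|F|=k$.

We use the standard facts $k\log(p/k)\le L\le p\,h_2(k/p)\sim L$ and
$$\mathbb P(\chi^2_j\le xj)\le(ex)^{j/2},\qquad \log\det(X_S^\top X_S)\ge\log k!-O_P(1+\log k)\quad(m\ge0).\tag{1}$$
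The last bound holds because the determinant is a product of independent $\chi^2_{m+j}$, $1\le j\le k$, and $\log\chi^2_j$ has mean $\log j-O(1/j)$ and variance $O(1/j)$.

Let $i_B(s)=I(B;\sqrt sB+Z)$. It is concave in $s$, has derivative in $[0,\mathbb EB^2/2]$, and is continuous in the law of $B$ for the quadratic Wasserstein distance. For $B=\xi U$, the chain rule gives
$$i_B(s)=h_2(\rho)-H(\xi\mid\sqrt sB+Z)+\rho\, i_U(s).\tag{2}$$
Hence, for $U$ with a bounded density and finite variance,
$$J(\sqrt s\,U)=h_2(\rho)+\rho h(U)+\frac\rho2\log\frac{s}{2\pi e}-i_B(s).\tag{3}$$

**Lemma 3.** *The function $c$ is continuous on $(0,1)$, and*
$$h_2(\rho)+\tfrac{1-\rho}{2}\log(1-\rho)\le c(\rho)<h_2(\rho).$$
*In particular $c\ge h_2/2$ and $M_2^*\ge M_2/2$. If $k=o(p)$, then $M_2^*\sim M_2$.*

*Proof.* For the lower bound take $U\sim N(0,1/(1-\rho))$ and $s=1$ in (3), and use $i_B(1)\le\frac12\log(1+\mathbb EB^2)$.

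Next, $J(U)=h_2(\rho)-I(\xi;\xi U+Z)-\rho I(Z;U+Z)$. Suppose both mutual informations tend to $0$ along a sequence $U_j$. The first limit and Pinsker's inequality give $U_j+Z\to Z$ in law, so $U_j\to0$ in probability. Then $U_j+Z$ and $Z$ have the same sign whp, so $\liminf I(Z;U_j+Z)\ge\log2$. This contradiction proves $c<h_2$.

Finally, only $U$ with $I(Z;U+Z)\le(\log 2)/\rho$ matter in the supremum. The map $\rho\mapsto H(\xi\mid\xi U+Z)$ is concave with values in $[0,\log2]$. So $c$ is locally a supremum of uniformly Lipschitz functions. ∎

## 3. Least squares

Write $d(F)=|S\setminus F|$. Fix an absolute constant $\theta_0>0$ such that $4x\log^2(e/x)\le1/4$ for $0<x\le\theta_0$.

**Proposition 4.** *Suppose $m\ge(1+\varepsilon)M_1$, and one of the following holds:*

*(a) $m\ge(1+\varepsilon)M_2$ and $D=k$;*

*(b) $m\ge M_2/2$, $\liminf k/p>0$ and $D=\theta_0k$.*

*Then whp, uniformly on $\Theta$, $\mathrm{RSS}(F)>\mathrm{RSS}(S)$ for all $k$-sets $F$ with $1\le d(F)\le D$.*

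*Proof.* Put $N_d=\binom kd\binom{p-k}d$, $I_d=\frac m2\log(1+da^2)$, $\ell_d=d\log(ek/d)$ and $x=d/k$. Let $\delta=\varepsilon/15$. We will choose a large $K$ and a small $\eta$, both depending only on $\varepsilon$.

**Counting.** We have $I_d\ge I_1\ge\log p$. By concavity, $I_d\ge xI_k\ge xL/2\ge(d\log 2)/2$. Thus, for every fixed $\gamma>0$,
$$\sum_d e^{-\gamma I_d}=O(p^{-\gamma/2}).\tag{4}$$
Also $\log N_d\le L$ and $\log N_d\le2\ell_d+d\log(p/k)\le4x\log(e/x)L$.

Suppose $da^2\ge K$. Since $\log(1+t)\le\log(1+da^2)+\log(1/x)$, in both cases (a) and (b) a large $K$ gives
$$\log N_d\le\frac{M_2}{m}\min\{1,4x\log(e/x)\}\Big(1+\frac{\log(1/x)}{\log K}\Big)I_d\le(1-\varepsilon/3)I_d.\tag{5}$$

Uniformly over $da^2<K$, we claim that
$$\ell_d=o(m),\qquad \log N_d\le I_d/(1+\varepsilon)+o(m).\tag{6}$$
If $t\le\sqrt{\log p}$, then $\ell_d\le k$ and $m\ge M_1\ge2k\sqrt{\log p}$. Otherwise $\ell_d\le k(K/t)\log(et/K)$ and $m\ge k\log2/\log(1+t)$. This proves the first claim. For the second, $d\log(p/k)\le xL\le I_d/(1+\varepsilon)$ in case (a), and $d\log(p/k)=O(\ell_d)$ in case (b).

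**Range 1: $da^2\ge K$.** Let $\omega=\sqrt{\log p}$. As $\mathrm{RSS}(S)\sim\chi^2_m$, it exceeds $2m+4\omega$ with probability at most $e^{-\omega}$. As $\mathrm{RSS}(F)\sim(1+\|\beta_{S\setminus F}\|^2)\chi^2_m$,
$$\mathbb P(\mathrm{RSS}(F)\le2m+4\omega)\le e^{m+2\omega}\,\mathbb Ee^{-\mathrm{RSS}(F)/2}\le e^{m+2\omega-I_d}.$$
For large $K$ we have $m\le\varepsilon I_d/6$. By (4) and (5), the union bound over this range tends to $0$.

**Setup for $da^2<K$.** Here $I_d=O(m)$, so by (4) bounds of the form $e^{-\gamma m}$ sum to $o(1)$ over $d$.

Write $F=A\cup G$ with $A=F\cap S$ and $G=F\setminus S$. Put $w_A=(\Pi_S-\Pi_A)y$ and $\Pi=\Pi_F-\Pi_A$. Then $\Pi_A^\perp y=\Pi_S^\perp z+w_A$, and
$$\mathrm{RSS}(F)\le\mathrm{RSS}(S)\iff\|\Pi\,\Pi_A^\perp y\|\ge\|w_A\|.\tag{7}$$

The vector $w_A$ is independent of $\mathrm{RSS}(S)$. Given $X$, it is a standard $d$-dimensional Gaussian plus a mean vector. The squared norm of that mean has law $\|\beta_{S\setminus A}\|^2\chi^2_{m+d}$. So for $\lambda\ge0$,
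$$\mathbb Ee^{-\lambda\|w_A\|^2/2}\le\Big(1+\frac{\lambda\, da^2}{1+\lambda}\Big)^{-m/2}\le e^{-\lambda I_d/(1+\lambda)}.\tag{8}$$

Given $(X_S,z)$, the range of $\Pi$ is a uniform $d$-dimensional subspace of the $(m+d)$-dimensional range of $\Pi_A^\perp$. Let $v\neq0$ lie in the latter space and be determined by $(X_S,z)$. Then $\|\Pi v\|^2/\|v-\Pi v\|^2$ is distributed as a ratio of independent variables $\chi^2_d/\chi^2_m$. For $0<\tau<1$ and $r>0$, Chernoff's bound gives
$$\mathbb P(\|\Pi v\|^2\ge r\|v-\Pi v\|^2)\le\tau^{-d/2}(1+(1-\tau)r)^{-m/2}\le\tau^{-d/2}(1+r)^{-(1-\tau)m/2}.\tag{9}$$

**Range 2: $\eta<s:=da^2<K$.** By (8), for small $\lambda$,
$$\mathbb P\big(\|w_A\|^2\le(1-\delta)s\,\mathrm{RSS}(S)\big)\le\Big[(1-\lambda(1-\delta)s)\Big(1+\frac{\lambda s}{1+\lambda}\Big)\Big]^{-m/2}.$$
The bracket is $1+\lambda\delta s+O_K(\lambda^2)$, so a small fixed $\lambda$ gives a bound $e^{-\gamma m}$. There are at most $e^{\ell_d}=e^{o(m)}$ sets $A$, so whp none of these events occurs.

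In that case, (7) implies the event in (9) with $v=\Pi_A^\perp y$ and $r=(1-\delta)s$. Taking $\tau=\delta$, its probability is at most $\delta^{-d/2}e^{-(1-\delta)^2I_d}$. In this range $m=O(I_d)$ and $d=o(m)$. Since $(1-\delta)^2>1/(1+\varepsilon)$, the union bound tends to $0$ by (4) and (6).

**Range 3: $da^2\le\eta$.** Put $u_1=\sqrt{d\log k}$ and $u_2=\sqrt{d\log p}$. Since $\log(1+da^2)\ge(1-\eta)d\log(1+a^2)$, a small $\eta$ gives $\sqrt{I_d}\ge(1+5\delta)(u_1+u_2)$. We take separate union bounds over $A$, $G$ and $F$. Whp the following hold for all $d$ in this range.

1. $\|w_A\|>\sqrt2(1+4\delta)u_2$ for all $A$. Optimizing (8) gives $\mathbb P(\|w_A\|^2\le2r^2)\le e^{-(\sqrt{I_d}-r)^2}$ for $r\le\sqrt{I_d}$. So each $A$ fails with probability at most $k^{-d}p^{-\delta^2d}$.
2. $\|(\Pi_{S\cup G}-\Pi_S)z\|\le\sqrt2(1+\delta)u_2$ for all $G$. This is the norm of a standard Gaussian in at most $d$ dimensions. For large $p$, each $G$ fails with probability at most $p^{-(1+\delta)d}$.
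3. $\|\Pi w_A\|\le\delta\|w_A\|$ for all $F$. By (9), each $F$ fails with probability at most $2^{d/2}(1+\delta^2)^{-m/4}$. Also $2^{d/2}N_d\le e^{2I_d}\le e^{\eta m}$, so it suffices to take $\eta<\frac18\log(1+\delta^2)$.

The range of $\Pi$ lies in that of $\Pi_{S\cup G}$. Hence
$$\|\Pi\,\Pi_A^\perp y\|\le\sqrt2(1+\delta)u_2+\delta\|w_A\|<\|w_A\|,$$
which excludes (7). ∎

## 4. Two converses

All our lower bounds are bounds on a Bayes error. We assume $m\ge0$ in this section.

The first lemma refines the device of revealing part of the support [3]. Keeping the revealed coefficients unknown makes each one cost a measurement.

**Lemma 5.** *For $1\le d\le k$, $R$ is at least the Bayes error of any prior on $\Theta(p-k+d,d,a)$ with $m+d$ measurements.*

*Proof.* Let $y'=X'\beta'+z'$ be the smaller problem. Draw independent standard Gaussian $W\in\mathbb R^{n\times(k-d)}$, $X''\in\mathbb R^{n\times(p-k+d)}$ and $z''\in\mathbb R^n$, and draw $g\sim N(0,T^2I_{k-d})$. Let $\Pi_W$ project onto the range of $W$. Let $O$ map $\mathbb R^{m+d}$ isometrically onto the orthogonal complement of that range.

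Then $X=[W,\ OX'+\Pi_WX'']$ and $z=Oz'+\Pi_Wz''$ are independent and standard Gaussian. For $\beta=(g,\beta')$ we get $y=Oy'+W(g+e)$, where $e$ does not depend on $g$.

A decoder for the smaller problem can simulate $X$ and $\tilde y=Oy'+Wg$. As $T\to\infty$ with everything else fixed, the total variation distance between $(\beta',X,y)$ and $(\beta',X,\tilde y)$ tends to $0$, and $\mathbb P(\beta\in\Theta)\to1$. Applying any decoder for the larger problem to $(X,\tilde y)$ proves the claim. ∎

We use the standard information-spectrum bound, as in [8]. Let $S$ be uniform, let $f_S$ be the density of $y$ given $(X,S)$, and let $q$ be any density, possibly depending on $X$. For every decoder and every $\Gamma>0$,
$$\mathbb P(\hat S=S)\le\mathbb P\big(f_S(y)>\Gamma q(y)\big)+\Gamma e^{-L}.\tag{10}$$
Indeed, off the first event we may replace $f_S$ by $\Gamma q$ and sum over the decoder's outputs.

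**Lemma 6.** *If $k=o(p)$ and $m\le(1-\varepsilon)M_2$, some prior has Bayes error tending to $1$.*

*Proof.* Let $\delta=\varepsilon/4$. Take $S$ uniform and the nonzero entries i.i.d. uniform on $[a,(1+\delta)a]$. Let $q$ be the $N(0,vI_n)$ density, where $v=1+(1+\delta)^2t\ge1+\|\beta\|^2$.

We have $f_S(y)=(2\pi)^{-m/2}e^{-\|\Pi_S^\perp z\|^2/2}g(\Pi_Sy)$. Here $g$ is the convolution of the signal and noise densities on the span of $X_S$, so
$$\sup g\le\min\{(2\pi)^{-k/2},\ (\delta a)^{-k}\det(X_S^\top X_S)^{-1/2}\}.$$
Use the first bound if $t\le1$, and the second together with (1) if $t>1$. In both cases $\frac k2\log(2\pi v)+\log\sup g\le O_P(k)$. Since $\|\Pi_Sz\|^2=O_P(k)$,
$$\log\frac{f_S(y)}{q(y)}\le\frac m2\log v+O_P(k)+\frac12\sum_{i=1}^n\Big(\frac{y_i^2}{1+\|\beta\|^2}-z_i^2\Big).$$
The first term is at most $(1+\delta)^2(1-\varepsilon)L\le(1-\varepsilon/3)L$. Given $\beta$, the sum has mean $0$ and variance
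$$4n\|\beta\|^2/(1+\|\beta\|^2)\le4k+4m\log v=O(L).$$
As $k=o(L)$, (10) with $\Gamma=e^{(1-\varepsilon/4)L}$ finishes the proof. ∎

**Lemma 7.** *If $M_1\ge M_2/2$ and $m\le(1-\varepsilon)M_1$, then $R\to1$.*

*Proof.* Pass to a subsequence on which $\log k/\log p$ converges. If the limit is $0$, apply Lemma 5 with $d=1$, and then Lemma 6 with $\varepsilon/2$.

Suppose the limit is positive. From $M_1\ge M_2/2$ and $\log(1+t)\le\log k+\log(1+a^2)$ we get
$$(k\log2-8\log p)\log(1+a^2)\le8\log^2p.$$
So $a^2=O(k^{-1}\log^2p)\to0$. Apply Lemma 5 with $d=\lfloor k/\log^2p\rfloor$ and the uniform prior on the vectors $a\mathbf 1_S$. Put $N=m+d$ and $T=\sqrt{2\log d}+\sqrt{2\log(p-k)}$. Then $N\gg\log p$ and $Na^2\le(1-\varepsilon+o(1))T^2$.

In the smaller problem the Bayes rule minimizes $\|y-aX\mathbf 1_F\|$. As in [4], we consider a single swap. Choose $i\in S$ minimizing $\langle X_i,z\rangle$ and $j\notin S$ maximizing $\langle X_j,z\rangle$. The asymptotics of Gaussian maxima give $\langle X_j-X_i,z\rangle=(1+o_P(1))T\sqrt N$. The components orthogonal to $z$ are unaffected by this selection, so $\|X_j-X_i\|^2=(2+o_P(1))N$. Therefore
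$$\|z-a(X_j-X_i)\|^2-\|z\|^2=2a\sqrt N\,\big(a\sqrt N-T+o_P(T)\big),$$
which is negative whp. Swapping $i$ for $j$ thus beats the true support. ∎

## 5. Linear sparsity

In this section $k/p\to\rho\in(0,1/2]$ and $t\to\infty$. We write $c=c(\rho)$. By Lemma 3, $M_2^*\sim2pc/\log t=o(p)$.

### 5.1 The density of the measurements

Let $X$ be an $n\times N$ standard Gaussian matrix and fix $\Delta>0$. For a law $P$ on $\mathbb R$, let $q_P(\cdot\mid X)$ be the density given $X$ of $Y=Xb/\sqrt n+\sqrt\Delta z$, where $b\sim P^{\otimes N}$.

**Replica formula** (Barbier, Krzakala, Macris, Miolane and Zdeborová [15, Theorem 1], specialized to the linear channel and rescaled; see also [16]). *If $B\sim P$ is bounded and $n/N\to\alpha\in(0,\infty)$, then*
$$\frac{h(Y\mid X)}n\to\mathcal H(B,\alpha,\Delta):=\inf_{0\le E\le\mathbb EB^2}\ \sup_{r\ge0}\Big\{\frac{i_B(r)-rE/2}{\alpha}+\frac12\log\big(2\pi e(\Delta+E/\alpha)\big)\Big\}.$$

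For constant $B$ this is immediate. Note that $\log(2\pi ex)=\min_{s>0}\{\log(2\pi/s)+sx\}$. Concavity gives $\inf_E\sup_r\{i_B(r)+(s-r)E/2\}=i_B(s)$. Therefore
$$\mathcal H(B,\alpha,\Delta)=\min_{s>0}\Big\{\frac{i_B(s)}\alpha+\frac12\log\frac{2\pi}s+\frac{s\Delta}2\Big\}.\tag{11}$$

We need a version for individual vectors.

**Lemma 8.** *Let $n/N\to\alpha$. Suppose the laws $P_N$ and the entries of $b\in\mathbb R^N$ are confined to a fixed compact interval, and $b$ is independent of $(X,z)$. Suppose $P_N$ converges weakly to the law $P$ of $B$, and so does the empirical law of $b$, in probability. Then, in probability,*
$$-\tfrac1n\log q_{P_N}(Xb/\sqrt n+\sqrt\Delta z\mid X)\to\mathcal H(B,\alpha,\Delta).$$

*Proof.* For any law $Q$ on the interval, let $G_Q(X,z,b)=-\log q_Q(Xb/\sqrt n+\sqrt\Delta z\mid X)$. Put $e=X(b-b')/\sqrt n+\sqrt\Delta z$. The gradients of $G_Q$ in $X$, $z$ and $b$ are weighted averages over $b'$ of
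$$\frac{e(b-b')^\top}{\Delta\sqrt n},\qquad \frac e{\sqrt\Delta},\qquad\frac{X^\top e}{\Delta\sqrt n}.$$
Their Euclidean norms are at most $C\sqrt n\,(1+(\|X\|_{\rm op}+\|z\|)/\sqrt n)^2$, uniformly in $Q$ and $b$. The Gaussian Poincaré inequality gives $\operatorname{Var}_{X,z}G_Q=O(n)$.

The mean $g_Q(b)=\mathbb E_{X,z}G_Q$ is permutation invariant and $O(\sqrt n)$-Lipschitz. Let $b^1\sim P^{\otimes N}$ and $b^2\sim P_N^{\otimes N}$. After sorting, $b,b^1,b^2$ are at mutual distance $o_P(\sqrt n)$. So $g_Q(b)$, $\mathbb Eg_Q(b^1)$ and $\mathbb Eg_Q(b^2)$ differ by $o_P(n)$, uniformly in $Q$. By nonnegativity of relative entropy, used twice,
$$\mathbb Eg_P(b^1)\le\mathbb Eg_{P_N}(b^1)=\mathbb Eg_{P_N}(b^2)+o(n)\le\mathbb Eg_P(b^2)+o(n)=\mathbb Eg_P(b^1)+o(n).$$
Since $\mathbb Eg_P(b^1)=h(Y\mid X)$, the replica formula finishes the proof. ∎

### 5.2 The converse

**Proposition 9.** *If $0\le m\le(1-\varepsilon)M_2^*$, then $R\to1$.*

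*Proof.* Here $n\sim k$. Fix $\delta>0$ and choose $U$, with density $f$, such that $J(U)>c-\delta$. We may assume $u_0\le|U|\le1/u_0$ for some $u_0>0$. Indeed, by (3) and dominated convergence, conditioning on this event changes $J$ by $o(1)$ as $u_0\to0$.

Take $S$ uniform and $b=0$ off $S$. Let $(b_i)_{i\in S}$ be i.i.d. copies of $U$ conditioned on $\prod f(b_i)\le e^{-k(h(U)-\delta)}$, an event whose probability tends to $1$. Set $\beta=(a/u_0)b\in\Theta$. Rescale the observation to
$$y'=Xb/\sqrt n+\sigma z,\qquad\sigma^2=u_0^2/(na^2)\to0.$$

Let $f_S$ be the density of $y'$ given $(X,S)$. Split it along the span of $X_S$ as in Lemma 6. Convolution does not increase the supremum of a density, so by (1),
$$\begin{aligned}\log\sup f_S&\le\frac m2\log\frac1{2\pi\sigma^2}-k(h(U)-\delta)-\frac12\log\det\frac{X_S^\top X_S}n+o(1)\\&\le k\Big[\frac{(1-\varepsilon)c}\rho-h(U)+\frac12+\delta+o_P(1)\Big].\end{aligned}$$

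Let $P$ be the law of $B=\xi U$ and take $\Delta=\delta$. Define the density $q(x)=\mathbb E_{z'}\,q_P(x+\sqrt{\Delta-\sigma^2}z'\mid X)$, where $z'$ is standard Gaussian. By Lemma 8, whp the integrand at $x=y'$ is at least $e^{-n(\mathcal H(B,\rho,\Delta)+\delta)}$ for a set of $z'$ of probability at least $1/2$. Taking $s=1$ in (11), whp
$$-\log q(y')\le k\big[i_B(1)/\rho+\tfrac12\log2\pi+2\delta\big].$$
Adding the two bounds and using (3), whp
$$\log\frac{f_S(y')}{q(y')}\le p\,[(1-\varepsilon)c+h_2(\rho)-J(U)+3\delta]\le p\,[h_2(\rho)-\varepsilon c+4\delta].$$
Since $L\sim p\,h_2(\rho)$, (10) proves the claim once $4\delta<\varepsilon c$. ∎

### 5.3 A short list from $k$ measurements

We now show that $k$ measurements reduce the $e^{p\,h_2(\rho)+o(p)}$ candidate supports to about $e^{pc}$, for every $\beta\in\Theta$. Fix $\theta\in(0,1/2)$ with $h_2(\theta)\le c$.

**Lemma 10.** *Let $U$ be any bounded variable with $\mathbb P(U=0)\le\theta$, and let $B=\xi U$. Put*
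$$\Phi_j=h_2(\rho)+\rho\,\mathcal H(U,1,1/j)-\rho\,\mathcal H(B,\rho,1/j).$$
*Then $\liminf_{j\to\infty}\Phi_j\le c$.*

*Proof.* Let $s_j$ attain the minimum in (11) for $\mathcal H(B,\rho,1/j)$. These minima are bounded above, so $s_j$ stays away from $0$. Pass to a subsequence with $s_j\to s\in(0,\infty]$.

If $s=\infty$, use $s_j$ as a trial point for $\mathcal H(U,1,1/j)$. By (2), $\Phi_j\le H(\xi\mid\sqrt{s_j}B+Z)$. The test $|\sqrt{s_j}B+Z|>s_j^{1/4}$ estimates $\xi$ with limiting error at most $\theta$. Fano's inequality gives $\limsup\Phi_j\le h_2(\theta)\le c$.

If $s<\infty$, fix $r>0$ and let $U_r=U+Z'/\sqrt r$, with $Z'$ an independent standard Gaussian. The trial point $r$ gives
$$\limsup_j\mathcal H(U,1,1/j)\le i_U(r)+\tfrac12\log(2\pi/r)=h(U_r)-\tfrac12.$$
Hence, by (3),
$$\limsup_j\Phi_j\le h_2(\rho)+\rho h(U_r)+\frac\rho2\log\frac s{2\pi e}-i_B(s)=J(\sqrt s\,U_r)+i_{\xi U_r}(s)-i_B(s).$$
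Here $J(\sqrt sU_r)\le c$, and the remaining difference tends to $0$ as $r\to\infty$. ∎

**Proposition 11.** *For every $\delta>0$, a randomized procedure using $k$ measurements outputs a list $\mathcal L$ of $k$-sets such that, for large $p$,*
$$|\mathcal L|\le e^{p(c+3\delta)},\qquad\sup_{\beta\in\Theta}\mathbb P(S\notin\mathcal L)\le\delta+o(1).$$

*Proof.* Here $X$ has $k$ rows. The entries of $\beta$ may have arbitrarily different sizes. The first two steps reduce the problem to a bounded vector.

**Step 1: finding the scale.** Let $r=\lceil\theta k\rceil$. Let $\omega$ be the Euclidean norm of the $r$ nonzero entries of $\beta$ that are smallest in magnitude. Then $\omega^2\ge\theta t\to\infty$. Let $b^0$ minimize $\|y-Xv\|$ over $(k-r)$-sparse vectors $v$. We bound its error by an instance-optimality argument in the style of [17].

There is $\kappa=\kappa(\rho,\theta)>0$ such that whp
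$$\|X(\beta-v)\|\ge\kappa\sqrt k\,\|\beta-v\|\quad\text{for all $(k-r)$-sparse }v.\tag{12}$$
To see this, note that the vectors $\beta-v$ lie in at most $2^p$ fixed subspaces of dimension $k-r+1$. Take a $\kappa$-net of the unit sphere of each. Whp $\|X\|_{\rm op}\le3\sqrt p$. In that case a failure of (12) yields a net point $x$ with $\|Xx\|\le C\kappa\sqrt k$, where $C=C(\rho)$. By (1), this has probability at most
$$2^p(3/\kappa)^{k-r+1}(\sqrt e\,C\kappa)^k,$$
which tends to $0$ for small $\kappa$.

Whp $\|z\|\le2\sqrt k$. Comparing $b^0$ with $\beta$ stripped of its $r$ smallest nonzero entries gives $\|y-Xb^0\|\le2\omega\sqrt k$ whp. Also $\|\beta-b^0\|\ge\omega$ always. Together with (12), whp
$$\|\beta-b^0\|\le3\omega/\kappa,\qquad\kappa\omega/2\le\|y-Xb^0\|/\sqrt k\le2\omega.\tag{13}$$
Let $\lambda$ be the integer power of $2$ with $\lambda\le\omega/\sqrt k<2\lambda$. On the event (13), $\lambda$ belongs to a set of $O(1)$ values computed from the data.

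**Step 2: removing the large part.** Fix a large constant $\Lambda\ge1$ and draw $u$ uniformly from $[0,1)$. Put
$$w_i=\lfloor\beta_i/(\Lambda\lambda)+u\rfloor,\qquad w_i^0=\lfloor b_i^0/(\Lambda\lambda)+u\rfloor.$$
On the event (13),
$$\mathbb E_u\|w-w^0\|_1=\|\beta-b^0\|_1/(\Lambda\lambda)\le6p/(\kappa\Lambda).$$
So, with probability at least $1-\delta-o(1)$, we have $\|w-w^0\|_1\le g:=\lfloor6p/(\delta\kappa\Lambda)\rfloor$. This leaves at most $2^g\binom{p+g}g$ candidates for $w$, which is at most $e^{\delta p}$ for large $\Lambda$.

Define
$$b_i=\beta_i/\lambda-\Lambda w_i+2\Lambda\mathbf 1\{w_i\ne0\}.$$
Then $b$ vanishes off $S$ and $\|b\|_\infty\le3\Lambda$. Moreover $|b_i|\ge1$ for all but at most $r$ indices of $S$. Indeed, $b_i\ge\Lambda$ if $w_i\ne0$. Otherwise $b_i=\beta_i/\lambda$, and every nonzero entry outside the smallest $r$ has $|\beta_i|\ge\omega/\sqrt r\ge\lambda$.

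The vector $\beta/\lambda-b$ is a function of $w$. Given $(\lambda,w)$, we can therefore compute
$$y'=\frac{y/\lambda-X(\beta/\lambda-b)}{\sqrt k}=\frac{Xb}{\sqrt k}+\sigma z,\qquad\sigma^2=\frac1{k\lambda^2}\le\frac4{\theta t}\to0.$$

**Step 3: the list.** Let $Q$ be the empirical law of $(b_i)_{i\in S}$ after rounding toward zero to multiples of $p^{-1/2}$. There are at most $(k+1)^{6\Lambda\sqrt p+1}=e^{o(p)}$ possibilities for $Q$.

The procedure runs through all candidates $(\lambda,w,Q)$ and all integers $1\le j\le p$ with $\Delta=1/j>\sigma^2$. For each choice it forms $y''=y'+\sqrt{\Delta-\sigma^2}z'$, with $z'$ a fresh standard Gaussian. It adds to $\mathcal L$ the $\lceil e^{p(c+\delta)}\rceil$ sets $F$ of size $k$ with the largest scores $q_Q(y''\mid X_F)$, or all sets if there are fewer. The size bound follows.

**Step 4: the true support is kept.** The correct $\lambda,w,b,Q$ depend only on $(\beta,u)$, so they are independent of $(X,z,z')$. It suffices to show that, for every deterministic sequence $(\beta,u)$, the correct candidate keeps $S$ whp for some $j$. This also gives uniformity in $\beta$.

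By compactness we may pass to a subsequence on which $Q$ converges to the law of a bounded $U$. Step 2 gives $\mathbb P(|U|<1)\le\theta$. By Lemma 10, fix $j$ with $\Phi_j\le c+\delta/2$.

Let $P$ be the mixture of the point mass at $0$ and $Q$, with weights $1-k/p$ and $k/p$. Expanding the product law $P^{\otimes p}$ gives
$$q_P(y''\mid X)\ge e^{-p\,h_2(k/p)}\sum_{|F|=k}q_Q(y''\mid X_F).$$
So the number of sets scoring at least as high as $S$ is at most
$$e^{p\,h_2(k/p)}\,\frac{q_P(y''\mid X)}{q_Q(y''\mid X_S)}=e^{p(\Phi_j+o_P(1))}.$$
The equality is Lemma 8, applied with $N=p$ to the numerator and with $N=k$ to the denominator. Whp this number is below $e^{p(c+\delta)}$, so $S$ is kept. ∎

### 5.4 From the list to the support

**Proposition 12.** *If $m\ge(1+\varepsilon)M^*$, then $R\to0$.*

*Proof.* Fix $0<\delta<\varepsilon c/6$ and form $\mathcal L$ from the first $k$ rows. Put
$$m'=\lceil(1+\varepsilon)M_2^*\rceil\le m,\qquad m_0=\lfloor\varepsilon m'/4\rfloor,\qquad m_1=m'-m_0\ge(1+\varepsilon/2)M_2^*.$$
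For each $k$-set $F$, let $b^F$ be the least-squares fit supported on $F$, computed from the first $k+m_0$ rows. By the inverse Wishart identity, $\|b^S-\beta\|^2$ has law $\chi^2_k/\chi^2_{m_0+1}$. It is therefore $O_P(k/(m_0+1))=O_P(\log t)$.

Let $T_F$ be the sum of squared prediction errors of $b^F$ on the next $m_1$ rows. Given the earlier rows and $\mathcal L$, it has law $(1+\|b^F-\beta\|^2)\chi^2_{m_1}$. Hence $T_S\le m_1\log^2t$ whp.

If $d(F)>\theta_0k/2$, then $\|b^F-\beta\|^2\ge\theta_0t/2$. By (1), the conditional probability that $T_F\le m_1\log^2t$ is at most
$$\Big(\frac{2e\log^2t}{\theta_0t}\Big)^{m_1/2}\le e^{-(1+\varepsilon/2-o(1))pc}.$$
Take a union bound over $\mathcal L$. With probability at least $1-\delta-o(1)$, the minimizer $F_0$ of $T_F$ over $\mathcal L$ satisfies $d(F_0)\le\theta_0k/2$.

Finally, using all $n$ rows, output the minimizer of $\mathrm{RSS}(F)$ among the $k$-sets with $|F\setminus F_0|\le\theta_0k/2$. On the preceding event this family contains $S$, and all its members have $d(F)\le\theta_0k$. Since $m\ge M_2^*\ge M_2/2$, Proposition 4(b) applies. Its conclusion holds for all such sets simultaneously, so the dependence of $F_0$ on the data is harmless.

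Thus $\limsup R\le\delta$, and $\delta$ is arbitrarily small. ∎

## 6. Proofs of the theorems

It suffices to argue along subsequences on which $k/p\to\rho\in[0,1/2]$, $t$ converges in $[0,\infty]$, and the same term always attains the maximum in $M^*$. There are three cases.

- **(i) $\rho=0$.** Then $M_2^*\sim M_2$ by Lemma 3, so $M^*\sim M$.
- **(ii) $\rho>0$ and $t$ is bounded.** Then $M_2$ and $M_2^*$ are $O(p/t)$, while $M_1\ge2k\log p/t$. So $M^*=M=M_1$ eventually.
- **(iii) $\rho>0$ and $t\to\infty$.** Then $M_2$ and $M_2^*$ are $o(k)$.

In every case $k+M\sim k+M^*$. Together with Proposition 4(a), this proves Theorem 2.

The sufficiency part of Theorem 1 follows from Proposition 4(a), with $\varepsilon/2$, in cases (i) and (ii). It follows from Proposition 12 in case (iii).

For the converse, $R$ is nonincreasing in $n$, so we may assume $m\ge0$. If $M^*=M_1$, then $M_1\ge M_2^*\ge M_2/2$ and Lemma 7 applies. Otherwise we are in case (i), where Lemma 6 applies with $\varepsilon/2$, or in case (iii), where Proposition 9 applies. ∎
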